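\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The Penrose inequality for graphs]{A short proof of the Penrose inequality for graphs with flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the mass formulas and the Penrose inequality of Mirandola and Vit\'orio by applying Stokes' theorem to one differential form, built from the normal components of the coordinate vectors. We also show that the mean convexity of the boundary, which the inequality requires, follows from the other hypotheses.
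\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$. A Riemannian manifold $(M^n,g)$ is {\it asymptotically flat} when its scalar curvature $S$ is integrable and, off a compact set, it is the exterior of a ball in $\R^n$ with $g_{ij}-\de_{ij}$ decaying like $|x|^{-p}$, $p>(n-2)/2$, and with the corresponding decay of two derivatives. Throughout, repeated indices are summed and extra subscripts denote partial derivatives.

\begin{definition}
Write $\om_{n-1}$ for the area of the unit sphere of $\R^n$ and put $c_n=1/(2(n-1)\om_{n-1})$. The {\it ADM mass} \cite{adm,ba} is
\[
m_{ADM}=c_n\lim_{r\to\infty}\int_{|x|=r}(g_{ijj}-g_{jji})\,\frac{x^i}{r}\,d\mu .
\]
\end{definition}

Two classical theorems bound it from below. We recall them only as background; for recent work in all dimensions see \cite{bw,bz}.

\begin{theoremA}[\cite{sy,wi}]
A complete asymptotically flat manifold with $S\ge0$ has $m_{ADM}\ge0$, provided that $n\le 7$ or that it is spin.
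\end{theoremA}

\begin{theoremB}[\cite{hi,br,bl}]
If $n\le7$, $S\ge0$ and $\Si$ is an outermost minimal hypersurface, then $m_{ADM}\ge\frac12(|\Si|/\om_{n-1})^{(n-2)/(n-1)}$.
\end{theoremB}

Lam \cite{lam} proved inequalities of this kind for graphs of codimension one, by writing $S$ as a Euclidean divergence and estimating the boundary term with an Alexandrov--Fenchel inequality. Mirandola and Vit\'orio \cite{mv} carried this plan out for graphs of any codimension with flat normal bundle, through a long computation with the Gram matrix of a normal frame. Li, Wei and Xiong \cite{lwx} and de Sousa and Gir\~ao \cite{sg} extended the result to the Gauss--Bonnet--Chern masses. The proof in \cite{sg} is the shortest we know. It uses the normal frame, the Christoffel symbols and the fact that the Newton tensors are divergence free. In all three papers the boundary term is first computed for graphs of finite slope, and the vertical case is reached by a limit.

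We keep Lam's plan, but express the flux in terms of the tangent planes of the graph alone. Its derivative can then be read off from the Gauss and Ricci equations, and it remains continuous where the graph turns vertical. No normal frame, Codazzi equation, third derivative or approximating sequence of graphs enters the mass formula.

We now fix the setting, which is that of \cite{mv}. Let $\Om\subset\R^n$ be a bounded open set whose boundary $\Si$ is of class $C^2$. Let $\nu$ be its outward unit normal, $h(Y,Z)=\lan D_Y\nu,Z\ran$ its second fundamental form and $H=\tr h$.

\begin{definition}
A continuous map $f:\R^n\setminus\Om\to\R^m$, of class $C^2$ off $\bar\Om$, is {\it asymptotically flat} if its graph has integrable scalar curvature and, for some $p>(n-2)/2$,
\[
|Df|+|x|\,|D^2f|=O(|x|^{-p/2})\quad\text{at infinity.}
\]
We call it {\it admissible} if, in addition, it is constant on each component of $\Si$ and its graph $M$ is a $C^2$ submanifold with boundary of $\R^{n+m}$.
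\end{definition}

Thus $\p M$ consists of translates of the components of $\Si$, and we identify it with $\Si$. We regard $\R^n$ and $\R^m$ as orthogonal subspaces of $\R^{n+m}$, and denote by $\top$ and $\perp$ the components tangent and normal to $M$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and set
\[
F_i=e_i+f_i,\qquad g_{ij}=\lan F_i,F_j\ran,\qquad G=\det(g_{ij}),\qquad w_i=e_i^\perp .
\]
Let $B$ be the second fundamental form of $M$ and $A_\xi$ the shape operator of a normal vector $\xi$. By the Gauss equation $S=|\tr B|^2-|B|^2$, and by the Ricci equation the normal bundle is flat exactly when the $A_\xi$ commute. For $C^2$ graphs these are the definitions. The function
\begin{equation}\label{sperp}
S^\perp=\lan [A_{w_j},A_{w_i}]F_i,F_j\ran
\end{equation}
therefore vanishes when the normal bundle is flat. It coincides with the function so denoted in \cite{mv}; see Remark \ref{same}.

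\begin{theorem}\label{mass}
The graph $M$ of an admissible map satisfies
\[
m_{ADM}=c_n\left(\int_M (S+S^\perp)\frac{dM}{\sqrt G}+\int_\Si|\nu^\perp|^2H\,d\Si\right).
\]
\end{theorem}

The three mass formulas of \cite{mv} correspond to the following cases: $\Om$ is empty; $f$ is $C^2$ up to $\Si$, so that $|\nu^\perp|^2=|Df|^2/(1+|Df|^2)$; and $M$ is vertical along $\Si$, so that $|\nu^\perp|=1$. The first case gives the positive mass inequality.

\begin{corollary}
If the graph of an asymptotically flat map $f:\R^n\to\R^m$ has flat normal bundle and $S\ge0$, then $m_{ADM}\ge0$.
\end{corollary}

As in \cite{mv,lwx,sg}, the boundary term is estimated by a theorem of Guan and Li. A domain is {\it star-shaped} if $\lan x-x_0,\nu\ran>0$ on its boundary for some point $x_0$.

\begin{proposition}[{\cite[Theorem 2]{gl}}]\label{guanli}
Let $\Gamma$ be the smooth boundary of a bounded star-shaped domain in $\R^n$, and suppose that $H\ge0$ on $\Gamma$. Then
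\[
c_n\int_\Gamma H\,d\Gamma\ge\frac12\left(\frac{|\Gamma|}{\om_{n-1}}\right)^{\frac{n-2}{n-1}},
\]
with equality only for round spheres.
\end{proposition}

The condition $H\ge0$ cannot be removed from this proposition \cite{gla}. It is omitted in the arXiv text of \cite{mv}, and it is an extra hypothesis in \cite{sg}. We shall deduce it from $S\ge0$, and so prove the main result of \cite[Theorem 1.7]{mv} without adding it.

\begin{theorem}\label{main}
Let $\Om$ be a nonempty bounded open set with smooth boundary $\Si$ and star-shaped components. Let $M$ be the graph of an admissible map. Suppose that along each component $\Si_a$ of $\Si$ the graph is tangent to a cylinder $\Si_a\times\ell_a$, with $\ell_a$ a line in $\R^m$. If $M$ has flat normal bundle and $S\ge0$, then
\begin{equation}\label{penrose}
m_{ADM}\ge\frac12\left(\frac{|\Si|}{\om_{n-1}}\right)^{\frac{n-2}{n-1}}.
\end{equation}
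If equality holds, then $S\equiv0$ and $\Si$ is a single round sphere.
\end{theorem}

The graph is only required to be $C^2$. The smoothness of $\Si$ is not written in \cite{mv}, but it is implicit there, being a hypothesis of \cite{gl}. Remark \ref{low} shows that $C^3$ is enough, and that $C^2$ is enough if $H\ge0$. We do not know whether $H\ge0$ is automatic when $\Si$ is merely $C^2$; the arguments of \cite{mv,sg} do not cover that case either.

Several ingredients have antecedents. In the interior, our form is dual to the vector field used in \cite{lwx,sg}, and it is the way of writing it that shortens the proof. Computing curvature by differentiating a projection is classical (compare \cite{nr}), as is describing the mass by an $(n-1)$-form \cite{ba,ww}. That nonnegative scalar curvature forces mean convexity was discovered, for hypersurfaces, by Huang and Wu \cite{hw1,hw2}. Ghomi \cite{gh} has a recent proof which, like ours, extends a tensor by zero across flat points. Those results assume that the hypersurface itself has nonnegative scalar curvature, which we do not know for $\Si$.

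\section{Preliminaries}

Let $dx=dx^1\wedge\dots\wedge dx^n$, $\sigma_i=\iota_{e_i}dx$ and $\sigma_{ij}=\iota_{e_j}\sigma_i=-\sigma_{ji}$. Then
\begin{equation}\label{sigma}
dx^k\wedge\sigma_{ij}=\delta_{kj}\sigma_i-\delta_{ki}\sigma_j,\qquad dx^l\wedge\sigma_i=\delta_{li}\,dx .
\end{equation}
Hence, for $C^1$ maps $u_1,\dots,u_n$ from an open subset of $\R^n$ to a Euclidean space,
\begin{equation}\label{flux}
\lan u_i,du_j\ran\wedge\sigma_{ij}=\iota_Xdx,\qquad X^i=\lan u_i,\p_ju_j\ran-\lan u_j,\p_ju_i\ran .
\end{equation}
For $u_i=f_i$ this gives $X^i=g_{ijj}-g_{jji}$, the ADM integrand. The idea is to use $w_i$ in place of $f_i$. The $w_i$ depend only on the tangent plane, so they are $C^1$ on all of $M$, boundary included. We define on $M$ the continuous forms
\[
\Theta=\lan w_i,dw_j\ran\wedge\sigma_{ij},\qquad d\Theta=\lan dw_i\wedge dw_j\ran\wedge\sigma_{ij}.
\]
They are the pull-backs of a polynomial form and of its exterior derivative by the $C^1$ map $(x,w_1,\dots,w_n)$. Stokes' theorem therefore applies to them, as one sees by approximating that map in $C^1$.

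\begin{proposition}\label{key}
In the interior of $M$ we have $d\Theta=(S+S^\perp)\,dx$.
\end{proposition}

\begin{proof}
By \eqref{sigma},
\begin{equation}\label{dtheta}
d\Theta=\big(\lan\p_iw_i,\p_jw_j\ran-\lan\p_jw_i,\p_iw_j\ran\big)\,dx .
\end{equation}
Put $v_i=e_i^\top$. Since $v_i+w_i$ is constant, the tangent and normal parts of $\p_kw_i$ are given by
\[
\p_kw_i=-A_{w_i}F_k-B(F_k,v_i).
\]
The tangent parts contribute to \eqref{dtheta}
\[
\lan A_{w_i}F_i,A_{w_j}F_j\ran-\lan A_{w_i}F_j,A_{w_j}F_i\ran=S^\perp .
\]
As $\lan v_i,F_k\ran=\delta_{ik}$, the bases $(v_i)$ and $(F_i)$ are dual. So the normal parts contribute
\[
\lan B(F_i,v_i),B(F_j,v_j)\ran-\lan B(F_j,v_i),B(F_i,v_j)\ran=|\tr B|^2-|B|^2=S.\qedhere
\]
\end{proof}

\begin{remark}\label{same}
In \cite{mv} one has $S^\perp=\lan R^\perp(\nabla f^\alpha,\nabla f^\beta)\eta^\beta,\eta^\alpha\ran$, where $\eta^\alpha=e_\alpha-Df^\alpha$ and $(e_\alpha)$ is the standard basis of $\R^m$. For $Z$ tangent to $M$, the normal part of the identity $\lan F_i,Z\ran e_i=Z-\lan\nabla f^\alpha,Z\ran\eta^\alpha$ shows that $F_i\otimes w_i=-\nabla f^\alpha\otimes\eta^\alpha$. By the Ricci equation, the two definitions agree.
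\end{remark}

\section{Proof of Theorem \ref{mass}}

We compute $\Theta$ on $\Si$ and near infinity.

Along $\Si$ the vector $e_i-\nu_i\nu$, where $\nu_i=\lan\nu,e_i\ran$, is tangent to $\Si$ and hence to $M$. Thus $w_i=\nu_i\nu^\perp$, and on $\Si$
\[
\lan w_i,dw_j\ran=|\nu^\perp|^2\nu_i\,d\nu_j+\nu_i\nu_j\lan\nu^\perp,d\nu^\perp\ran .
\]
The last term is symmetric in $i,j$, so it does not contribute to $\Theta$. Extend $\nu$ to a $C^1$ unit field near $\Si$. For $u_i=\nu_i$, the field in \eqref{flux} is $(\operatorname{div}\nu)\nu-D_\nu\nu$, whose component along $\nu$ is $H$. Orienting $\Si$ as $\p\Om$, we get
\begin{equation}\label{inner}
\Theta|_\Si=|\nu^\perp|^2H\,d\Si .
\end{equation}

Now let $r=|x|$ be large. Since $F_i^\perp=0$,
\[
w_i=-f_i^\perp=-f_i+g^{kl}\lan f_i,f_k\ran F_l .
\]
The last term has $\R^n$-component $O(r^{-p})$ and $\R^m$-component $O(r^{-3p/2})$, and differentiating it once gains a factor $r^{-1}$. Therefore
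\[
\lan w_i,\p_kw_j\ran=\lan f_i,f_{jk}\ran+O(r^{-2p-1}).
\]
As $2p+1>n-1$, it follows from \eqref{flux} that
\begin{equation}\label{outer}
\int_{|x|=r}\Theta=\int_{|x|=r}(g_{ijj}-g_{jji})\,\frac{x^i}{r}\,d\mu+o(1).
\end{equation}
Moreover $A_{w_i}=O(r^{-p-1})$, so $S^\perp=O(r^{-2p-2})$ is integrable at infinity.

Orient $M$ by its projection onto $\R^n\setminus\Om$, and apply Stokes' theorem to the compact part $M_r$ of $M$ where $|x|\le r$. By Proposition \ref{key} and \eqref{inner},
\[
\int_{|x|=r}\Theta=\int_{M_r}(S+S^\perp)\,dx+\int_\Si|\nu^\perp|^2H\,d\Si .
\]
Since $dx=dM/\sqrt G$, the theorem follows from \eqref{outer} on letting $r\to\infty$. \qed

\section{Proof of Theorem \ref{main}}

Along a component $\Si_a$ we have $TM=T\Si_a\oplus\R e$, where $e$ is a constant unit vector parallel to $\ell_a$. In particular $\nu^\perp=\nu$. The next two claims supply the hypothesis of Proposition \ref{guanli}.

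\begin{claim}\label{flat}
At a point of $\Si_a$ where $H=0$, we have $h=0$.
\end{claim}

\begin{proof}
For $Y,Z$ tangent to $\Si_a$ we have $B(Y,Z)=-h(Y,Z)\nu$ and $B(Y,e)=(D_Ye)^\perp=0$. Hence
\[
0\le S=H^2-|h|^2-2H\lan\nu,B(e,e)\ran ,
\]
and the right side equals $-|h|^2$ where $H=0$.
\end{proof}

\begin{claim}\label{convex}
$H\ge0$ on $\Si_a$.
\end{claim}

\begin{proof}
Translate so that $\lan x,\nu\ran>0$ on $\Si_a$. We work in $\R^n\setminus\{0\}$, and take closures and boundaries there. Let $\vp>0$ be the function, homogeneous of degree one, with $\Si_a=\{\vp=1\}$. Extend $\nu$ as $D\vp/|D\vp|$ and put
\[
Lu=\Delta u-D^2u(\nu,\nu)+D^2u(x,x).
\]
This operator has continuous coefficients, and it is elliptic because $\lan x,\nu\ran\ne0$. We have $D^2\vp(x,\cdot)=0$, and $D^2\vp=|D\vp|\,h$ on $T\Si_a$. So $L\vp=|D\vp|H$ on $\Si_a$. By Claim \ref{flat} and homogeneity, $D^2\vp=0$ wherever $L\vp=0$.

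Suppose that the open cone $\{L\vp<0\}$ is nonempty. Let $V$ be one of its components and $\chi$ the indicator function of $V$. Since $D^2\vp=0$ on $\p V$, the functions $\chi\vp_{ij}$ are locally Lipschitz, with derivatives $\chi\vp_{ijk}$ almost everywhere. The forms $\chi\,d\vp_i$ are therefore closed. As $\R^n\setminus\{0\}$ is simply connected, they have $C^1$ primitives $\psi_i$, which we choose equal to $\vp_i$ on $V$. Put $\psi=x^i\psi_i$. From $x^i\vp_{ij}=0$ we get $d\psi=\psi_i\,dx^i$. Thus $\psi$ is $C^2$ and homogeneous of degree one, and
\[
D^2\psi=\chi\,D^2\vp,\qquad L\psi\le0,\qquad \psi=\vp>0\ \text{ on }\bar V .
\]
In particular, $\psi$ is linear near every point where $\psi\le0$.

Let $y$ minimize $\psi$ on the unit sphere. Then $\psi-\psi(y)|x|$ has a minimum at $y$, so $0\ge L\psi\ge\psi(y)L|x|$ at $y$. Since $L|x|>0$, we have $\psi(y)\le0$. Hence $\psi$ agrees near $y$ with a linear function $\lambda$.

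Consider the points of the connected set $E=\{x\neq0:\lambda(x)\le0\}$ near which $\psi=\lambda$. They form a relatively open set containing $y$. This set is also closed in $E$: at a limit point $\psi=\lambda\le0$, so $\psi$ is linear nearby and must equal $\lambda$ there. Thus $\psi=\lambda$ in a neighborhood of $E$, and $V$ lies in the half-space $P=\{\lambda>0\}$.

The quotient $\psi/\lambda$ is homogeneous of degree zero on $P$ and equals $1$ near $\p P$, so it attains its minimum $c$ on $P$. The function $\psi-c\lambda$ is nonnegative on $P$, has a zero there, and satisfies $L(\psi-c\lambda)\le0$. By Hopf's strong maximum principle it vanishes on $P$. This contradicts $L\psi<0$ on $V$.
\end{proof}

Now let $\beta=(n-2)/(n-1)$. Since $S^\perp=0$, $S\ge0$ and $\nu^\perp=\nu$, Theorem \ref{mass} and Proposition \ref{guanli} give
\[
m_{ADM}\ \ge\ c_n\sum_a\int_{\Si_a}H\,d\Si\ \ge\ \frac12\sum_a\left(\frac{|\Si_a|}{\om_{n-1}}\right)^{\beta}\ \ge\ \frac12\left(\frac{|\Si|}{\om_{n-1}}\right)^{\beta}.
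\]
The last step holds because the numbers $t_a=|\Si_a|/|\Si|$ add up to $1$, and $t^\beta>t$ for $0<t<1$. This proves \eqref{penrose}. If equality holds, the first inequality forces $S\equiv0$, the third that $\Si$ is connected, and the second that it is a round sphere. \qed

\begin{remark}\label{low}
Theorem \ref{main} remains true if $\Si$ is $C^3$, or if it is $C^2$ with $H\ge0$. Indeed, Claim \ref{convex} uses only three derivatives of $\Si$, so it suffices to extend Proposition \ref{guanli} to $\Gamma$ of class $C^2$.

By \cite[Lemma 2.6]{hi2}, a closed $C^2$ hypersurface with $H\ge0$ is a limit in $C^1\cap W^{2,2}$ of smooth hypersurfaces with $H>0$. For $\Gamma$ these are eventually star-shaped, and the inequality passes to the limit.

For the equality case we argue as in \cite{gl}. Small deformations by a smooth vector field $Y$, whose support meets $\Gamma$ only where $H>0$, preserve the hypotheses. The first variations of $\int_\Gamma H$ and $|\Gamma|$ are $\int_\Gamma(H^2-|h|^2)\lan Y,\nu\ran$ and $\int_\Gamma H\lan Y,\nu\ran$; these formulas persist for $C^2$ hypersurfaces by approximation. If $\bar H>0$ is the average of $H$, equality therefore gives
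\[
\beta\bar HH=H^2-|h|^2\le\beta H^2\quad\text{on }\{H>0\}.
\]
So $H\ge\bar H$ on this nonempty open set, which is then closed and hence all of $\Gamma$. It follows that $H\equiv\bar H$ and $|h|^2=\bar H^2/(n-1)$. Thus $\nu-\bar Hx/(n-1)$ is constant on $\Gamma$, and $\Gamma$ is a round sphere.
\end{remark}

\end{document}
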